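\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\recolor}{\texttt{recolor}}

\begin{document}

\title{A Short Proof of Constant Update Time\\ for Fully Dynamic $(\Delta+1)$-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bhattacharya, Grandoni, Kulkarni, Liu and Solomon showed that a $(\Delta+1)$-coloring of a dynamic graph of maximum degree $\Delta$ can be maintained in constant amortized update time, in expectation and with high probability. We give a short, self-contained proof of their theorem. The data structure is a streamlined version of theirs. The analysis consists of one inequality, which bounds the total work in terms of itself, and one exponential moment. It also yields a somewhat stronger result: on $n$ nodes, $t$ updates take total time $O(n\Delta+t)$ with probability at least $1-e^{-n}$.
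\end{abstract}

\section{Introduction}

A coloring of the nodes of a graph is \emph{proper} if adjacent nodes receive different colors. If all degrees are at most $\Delta$, then the palette $\C=\{1,\ldots,\Delta+1\}$ suffices, since the neighbors of a node cannot use up all of it. In the \emph{fully dynamic} version of the problem, a graph $G=(V,E)$ on $n$ nodes starts with no edges and undergoes a sequence of \emph{updates}, each inserting or deleting one edge. The degrees never exceed a known bound $\Delta\ge1$, and a proper coloring $\chi:V\to\C$ must be available after every update. The adversary is \emph{oblivious}: the sequence is fixed before the data structure makes any random choice.

Repairing each conflict by scanning a neighborhood costs $O(\Delta)$ time per update. Bhattacharya, Chakrabarty, Henzinger and Nanongkai~\cite{BCHN18} introduced a randomized method with $O(\log\Delta)$ expected amortized update time. Bhattacharya, Grandoni, Kulkarni, Liu and Solomon~\cite{BGKLS} then reached constant time.

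\begin{theorem}[\cite{BGKLS}]\label{thm:old}
A randomized data structure can maintain a proper $(\Delta+1)$-coloring through any $t$ updates in $O(n\log n+n\Delta+t)$ total time, both in expectation and with high probability. It occupies $O(n\log n+n\Delta+m)$ space, where $m$ is the largest number of edges that $G$ ever has.
\end{theorem}

The purpose of this paper is a simpler proof. We prove the following statement from scratch.

\begin{theorem}\label{thm:main}
A randomized data structure can maintain a proper $(\Delta+1)$-coloring with $O(n\Delta)$ preprocessing time and space. After preprocessing, it handles any $t$ updates in $O(t)$ expected time and, for every $s>0$, in $O(t+s\Delta)$ time with probability at least $1-e^{-s}$.
\end{theorem}

Taking $s=n$ gives total time $O(n\Delta+t)$ with probability at least $1-e^{-n}$, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:old}. We work in the word RAM with unit-cost random words. As in~\cite[Appendix~A]{BGKLS}, a deletion comes with a pointer to the stored edge. Appendix~\ref{app:hash} shows that Theorem~\ref{thm:old} also follows without this convention.

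\subsection{Our Technique}

We first recall the approach of~\cite{BCHN18,BGKLS}. The nodes are arranged in levels. Recoloring a node takes time exponential in its level, and the new color is drawn at random from a set of comparable size. To make this set large enough, the node is allowed to take the color of one lower neighbor, which is then recolored in turn. One hopes that a color drawn from $w$ options survives about $w$ insertions at its node, and that these insertions pay for the work. The difficulty is that the color may instead be lost to a higher neighbor, and that conditioning on how or when it is lost biases the draw.

The proof in~\cite{BGKLS} deals with this by counting \emph{epochs}, the lifetimes of colors, separately on each level. It sorts the levels into three types according to how their epochs end, and moves charges between the types. It then proves, for each level, a tail bound on the fraction of epochs with small ``pseudo-duration''. A union bound over the levels gives the high-probability statement, and a separate worst-case estimate gives the expectation.

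\medskip
\noindent{\bf Our contribution:} We show that there is no need to examine any level by itself. Let the \emph{weight} of an epoch be the number of options its color was drawn from, and let $W$ be the total weight of all epochs. The running time is $O(t+W)$. Call an epoch \emph{bad} if its color, at the moment of the draw, equals the current color of one of the next few nodes to be joined to its node. Let $B$ be the total weight of the bad epochs. Then every execution satisfies
\[
W\;\le\;18t+W/2+B,
\]
where $W/2$ covers all the colors lost to neighbors. Badness is settled by the draw, whatever happens to the epoch later, so a Chernoff-type calculation gives $B\le W/4+s\Delta$ except with probability $e^{-s}$. Both multiples of $W$ are absorbed by the left-hand side, and the proof is complete. The classification of levels, the charging between levels, the per-level tail bounds and the separate argument for the expectation all disappear.

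\medskip
\noindent{\bf What we borrow:} The algorithm is that of~\cite{BGKLS}, with its two recoloring routines merged and its levels replaced by exact palette sizes. Its rule for rising and falling builds on Solomon's matching algorithm~\cite{Sol16}. Admissible colors, their count, the color tables, and the choice of the more recently recolored endpoint come from~\cite{BCHN18}. Epochs are due to Baswana, Gupta and Sen~\cite{BGS15}, and we keep the three kinds used in~\cite{BGKLS}. Our bad epochs are a yes/no substitute for the pseudo-durations of~\cite{BGKLS}, which have a precursor in~\cite{Sol16}. Accounting by total sample size also appears in the matching algorithm of Blelloch and Brady~\cite{BB25}. The exponential-moment calculation is standard; see, e.g.,~\cite{Fre75}.

\subsection{Perspective}

Two other constant-time algorithms are known, both based on a fixed random ranking of the nodes. Henzinger and Peng~\cite{HP22} obtain $O(1)$ expected amortized time through a refined sampling rule and a potential function. Ghaffari and Koo~\cite{GK25} obtain $O(1)$ expected time for each individual update, with a simple algorithm and an analysis that they describe as far more intricate than earlier ones. Both of these constant bounds are in expectation. To our knowledge, the argument of~\cite{BGKLS}, which is also the one presented in the survey~\cite{BT26}, has been the only proof of the high-probability bound.

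Our bounds are amortized. Ghaffari and Koo point out that the natural bound on the conflict probability of an \emph{individual} insertion is false, and we do not use it. We do need an oblivious adversary. Against an adaptive one, recent algorithms achieve update time $\tilde O(\sqrt n)$~\cite{AY26,GH26}.

\section{Our Algorithm}\label{sec:algo}

\noindent{\bf Weights:} Besides its color $\chi(v)$, every node $v$ has a \emph{weight} $w(v)\in\{1,2,4,\ldots\}$. A node $u$ is \emph{lighter} than $v$ if $w(u)<w(v)$, and then $w(u)\le w(v)/2$.

\medskip
\noindent{\bf Notation:} We write $\N_v(k)$ for the set of neighbors of $v$ of weight at most $k$. A color is \emph{admissible} for $v$ if either no neighbor of $v$ has it, or exactly one neighbor has it and that neighbor is lighter than $v$.

\medskip
\noindent{\bf Preprocessing:} Every node gets color $1$ and weight $1$.

\medskip
\noindent{\bf Handling an update:} Deletions, and insertions between nodes of different colors, change no color and no weight. Suppose that an inserted edge joins two nodes of the same color. We call the procedure $\recolor$ of Figure~\ref{fig:recolor} on the endpoint on which it was called more recently (on either endpoint if it has been called on neither). As long as a call returns a node, we call $\recolor$ on that node.

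\begin{figure}[htbp]
\centerline{\framebox{
\begin{minipage}{5.5in}
\begin{tabbing}
01. \ \ \= $k\leftarrow w(v)$.\\
02. \> {\sc While} $|\N_v(k)|\ge 4k$: \ $k\leftarrow 2k$.\\
03. \> {\sc If} $k>w(v)$, {\sc Then} $w(v)\leftarrow k$, {\sc Else} $w(v)\leftarrow 1$.\\
04. \> Deterministically find a set $P$ of exactly $w(v)$ colors admissible for $v$.\\
05. \> $\chi(v)\leftarrow$ a uniformly random color from $P$.\\
06. \> {\sc Return} the neighbor of $v$ with color $\chi(v)$, or NULL if there is none.
\end{tabbing}
\end{minipage}}}
\caption{\label{fig:recolor} $\recolor(v)$.}
\end{figure}

\begin{lemma}\label{lem:correct}
In every call, the new weight of $v$ is at most the degree of $v$, and the set $P$ exists. Each update makes at most $1+n\log_2\Delta$ calls and leaves the coloring proper.
\end{lemma}

\begin{proof}
Inductively, a call on $v$ starts with exactly one monochromatic edge, and this edge is incident to $v$. Let $w$ be the new weight of $v$, and let $d$ be the number of its lighter neighbors after Step 03. If $w>1$, then the test in Step 02 succeeded for $k=w/2$, so $d\ge2w$. Hence $w\le\deg(v)$ whether or not $w=1$.

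At most $\Delta-d$ colors are held by neighbors that are not lighter than $v$, and at most $d/2$ colors are held by two or more lighter neighbors. The remaining colors are admissible, and there are at least $1+d/2\ge w$ of them. So $P$ exists. After the call, the only possible monochromatic edge joins $v$ to the returned node, which continues the induction.

A call that returns a node has $w>1$, so it has at least doubled the weight of $v$. All weights lie in $[1,\Delta]$, so at most $n\log_2\Delta$ such calls can occur in a row.
\end{proof}

Step 02 ends with $|\N_v(k)|<4k$, where $k$ is the larger of the old and new weights of $v$. It suffices for a call to visit these neighbors. The routine details are in Appendix~\ref{app:impl}.

\begin{lemma}\label{lem:impl}
The algorithm can be implemented with the following deterministic bounds.
\begin{enumerate}\itemsep0pt
\item Preprocessing time and space are $O(n\Delta)$.
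\item An update takes $O(1)$ time, apart from its calls to $\recolor$.
\item A call with old weight $a$ and new weight $b$ takes $O(a+b)$ amortized time.
\end{enumerate}
\end{lemma}

\section{Analysis}\label{sec:analysis}

Fix a sequence of $t$ updates, and number the calls to $\recolor$ in order of execution. Let call $i$ be made on the node $v_i$ and give it the weight $w_i$. Put $W=\sum_i w_i$. The old weight in a call is either $1$ or the weight set by the previous call on the same node. So the old weights sum to at most $2W$, and by Lemma~\ref{lem:impl},
\begin{equation}\label{eq:time}
\text{the time spent after preprocessing is } O(t+W).
\end{equation}

\subsection{Epochs}

\emph{Epoch $i$} lasts from call $i$ until the next call on $v_i$, or until the end if there is no such call. Its \emph{weight} is $w_i$. The color and weight of $v_i$ stay as call $i$ set them throughout the epoch.

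\medskip
\noindent{\bf Bad epochs:} Consider the first $\lfloor w_i/8\rfloor$ insertions incident to $v_i$ that come after call $i$, or all of them if there are fewer. Let $T_i$ be the set of colors that their other endpoints have \emph{at the time of call $i$}. Epoch $i$ is \emph{bad} if the color drawn in call $i$ lies in $T_i$. Let $B$ be the total weight of the bad epochs.

\begin{lemma}\label{lem:account}
In every execution, $W\le 18t+W/2+B$.
\end{lemma}

\begin{proof}
An epoch $i$ is \emph{final} if it lasts until the end, \emph{induced} if it ends because some call returns $v_i$, and \emph{original} if it ends because $v_i$ is the chosen endpoint of an inserted edge.

\emph{Final epochs weigh at most $2t$ in total.} Each node has at most one. By Lemma~\ref{lem:correct}, its weight is at most the number of insertions incident to that node in the whole sequence.

\emph{Induced epochs weigh at most $W/2$ in total.} If call $j$ ends epoch $i$ by returning $v_i$, then $v_i$ is lighter than $v_j$, so $w_i\le w_j/2$. Each call returns at most one node.

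\emph{Original epochs that are not bad weigh at most $16t$ in total.} Let such an epoch $i$ be ended by the insertion of $uv_i$. Since $v_i$ was the chosen endpoint, $u$ has not been recolored since call $i$. So at the time of call $i$, the node $u$ already had the color that $v_i$ drew. As the epoch is not bad, $uv_i$ is not among the first $\lfloor w_i/8\rfloor$ insertions at $v_i$ after call $i$. The epoch therefore contains more than $w_i/8$ insertions at $v_i$, counting the one that ends it. Each insertion is counted for at most one epoch of each endpoint, so these weights sum to at most $8\cdot2t$.

All remaining epochs are bad.
\end{proof}

\subsection{Bounding the Weight of the Bad Epochs}

\begin{lemma}\label{lem:moment}
The random variable $Z=B-W/4$ satisfies $\E\big[e^{Z/\Delta}\big]\le1$.
\end{lemma}

\begin{proof}
Let $X_i$ be $1$ if epoch $i$ is bad and $0$ otherwise. By Lemma~\ref{lem:correct}, the number of calls is at most some fixed integer $M$. Put $w_i=X_i=0$ if call $i$ does not take place. With $y_i=w_i/\Delta\in[0,1]$, we have
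\[
e^{Z/\Delta}=\prod_{i=1}^{M}e^{y_i(X_i-1/4)}.
\]
Condition on the colors drawn in calls $1,\ldots,i-1$. Since the update sequence is fixed, this determines the first $i-1$ factors and the value $w_i$. If call $i$ takes place, it also determines $T_i$ and the set $P$ of that call. As $|P|=w_i$ and $|T_i|\le w_i/8$, the conditional probability that $X_i=1$ is at most $1/8$. Using $e^y-1\le2y$ on $[0,1]$, the conditional expectation of the $i$th factor is at most
\[
e^{-y_i/4}\Big(1+\frac{e^{y_i}-1}{8}\Big)\le e^{-y_i/4}\Big(1+\frac{y_i}{4}\Big)\le1 .
\]
Removing the factors one at a time, from $i=M$ down to $i=1$, proves the lemma.
\end{proof}

\subsection{Bounding the Amortized Update Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:correct} and~\ref{lem:impl} give correctness, preprocessing time and space. Substituting $B=Z+W/4$ in Lemma~\ref{lem:account} gives
\[
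W\le72t+4Z .
\]
By Lemma~\ref{lem:moment}, Jensen's inequality gives $\E[Z]\le0$, and Markov's inequality gives $\Prob[Z\ge s\Delta]\le e^{-s}$. Thus $\E[W]\le72t$, and $W\le72t+4s\Delta$ with probability at least $1-e^{-s}$. Both time bounds now follow from~\eqref{eq:time}.
\end{proof}

\appendix

\section{Data Structures}

\subsection{Proof of Lemma~\ref{lem:impl}}\label{app:impl}

Each node $v$ stores the following.
\begin{itemize}\itemsep0pt
\item For each power of two $k\le\Delta$, a doubly linked list $L_v[k]$ of the edges $uv$ with $\max\{w(u),w(v)\}=k$, together with its length.
\item For each color $c$, the number $\mu_v(c)$ of neighbors $u$ with $w(u)>w(v)$ and $\chi(u)=c$.
\item A doubly linked list $F_v$ of the colors with $\mu_v(c)=0$, whose cells lie in an array indexed by color.
\end{itemize}
Each edge points to its two list cells. There are at most $n\Delta/2$ edges, so space and initialization time are $O(n\Delta)$.

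\medskip
\noindent{\bf Updates:} An edge contributes two list cells and at most one unit to one counter. We can therefore \emph{attach} or \emph{detach} it, that is, add or remove its contribution and adjust the affected list $F$, in $O(1)$ time. An insertion attaches its edge and a deletion detaches it.

\medskip
\noindent{\bf Calls:} For $k\ge w(v)$, the edges from $v$ to $\N_v(k)$ are those in $L_v[1],L_v[2],L_v[4],\ldots,L_v[k]$. So Step 02 needs only a running sum of list lengths. Let $k=\max\{a,b\}$ be the final value of $k$, and let $S=\N_v(k)$, so that $|S|<4k$.

Detach the edges from $v$ to $S$, and then perform Step 03. The other edges at $v$ lead to nodes of weight greater than $k$, so their contributions are unaffected by the changes to $w(v)$ and $\chi(v)$. The list $F_v$ now consists of the colors held by no neighbor outside $S$. In particular, it contains every admissible color.

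Scan $S$, and record in a scratch array, for each color seen, its number of holders in $S$ and one holder. A color in $F_v$ can now be tested for admissibility in $O(1)$ time, and at most $|S|$ colors fail the test. Walking along $F_v$ thus yields $P$ within $|S|+b$ steps. Draw the color using $\log_2b$ random bits, and read the node to return from the scratch array. Finally, clear that array by scanning $S$ again, and reattach the edges. The total time is $O(k)$.

\medskip
\noindent{\bf Time stamps:} To choose an endpoint, we stamp each node with the time of its latest call. As in~\cite{HP22}, periodic renumbering keeps the stamps within a word. We keep the nodes in a list ordered by their latest call, and renumber along the list after every $n$ calls. This costs $O(1)$ amortized time per call. \qed

\subsection{Deletions Without Pointers}\label{app:hash}

This section is needed only if a deleted edge is named by its endpoints alone. Store each edge $uv$ with $u<v$ under the key $v$ in a hash table at $u$ with $\Delta$ chains. Use a universal hash function~\cite{CW79}, which is drawn and evaluated in $O(1)$ time and makes two given keys collide with probability at most $1/\Delta$. Rebuild the table with a fresh function once it has served $\Delta$ operations, or has inspected more than $16\Delta$ entries, since it was last built. Each \emph{period} during which one function is in use then costs $O(\Delta)$ time.

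Call a period \emph{bad} if, under its function, the next $\Delta$ operations on its table (or all remaining ones, if fewer) would inspect more than $16\Delta$ entries. An operation inspects at most $2$ entries in expectation. By Markov's inequality, a period is bad with probability at most $1/8$, given all earlier functions. A period that is not bad either serves $\Delta$ operations or is the last of its table, so there are at most $n+t/\Delta$ such periods.

The proof of Lemma~\ref{lem:moment} applies to the periods, of which there are at most $n+t$, ordered by starting time and each given weight $\Delta$. Their total weight $W'$ therefore satisfies $W'\le n\Delta+t+W'/4+Z'$ with $\E[e^{Z'/\Delta}]\le1$. So the tables add $O(n\Delta)$ space, and they add $O(n\Delta+t)$ time in expectation and with probability at least $1-e^{-n}$. This is within the bounds of Theorem~\ref{thm:old}.

\end{document}
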